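\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\Va}{V_{\rm aff}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\la}{\triangleright}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}

\begin{document}

\begin{center}
{\LARGE FERMIONIC $q$-FOCK SPACE\\[4pt] BEYOND HECKE R-MATRICES}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
For every untwisted quantum affine algebra we construct the semi-infinite
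$q$-wedge space of a Kirillov--Reshetikhin module of any integer level, and of
any irreducible tensor product of such modules. No crystal base is needed, and
the factors may have different levels. We prove that this space is a tensor
product of integrable highest weight modules with one bosonic Fock space, and we
find the Heisenberg relations of its shift operators in closed form. For a single
module of node $i$ and level $\ell$ they read
$[b_n,b_{-n}]=n/(1-(1-q^{2n\ell})\tilde\beta_{ii}(n))$, where $\tilde\beta$ is an
inverse $q$-Cartan matrix. The method also gives the $N$-point functions of the
corresponding vertex operators.
\end{quote}

\section{Introduction}

This paper concerns the semi-infinite $q$-wedge spaces on which affine quantum
groups act. For the vector representation of $U_q(\widehat{sl}_d)$ they were built
in \cite{Ste}\cite{KMS}, and the operators $b_n$ which shift one fermion by $n$
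modes were found in \cite{KMS} to obey
\begin{equation}\label{kms}
[b_n,b_{-n}]=n\,\frac{1-q^{2dn}}{1-q^{2n}}.
\end{equation}
Majid \cite{Maj} recast the construction in terms of the exchange algebra of a
Hecke R-matrix, with an infinite product of top forms as vacuum, and recovered
(\ref{kms}) for $n=1,2$ (his $q$ is our $q^{-1}$). He asked for an extension to
non-Hecke R-matrices such as that of $\widehat{so}_3$, and to higher levels. His
further aim was to obtain $q$-correlation functions from the exchange algebra.

The most general construction since then is due to Kashiwara, Miwa, Petersen and
Yung \cite{KMPY}, completed in \cite{Kas1}. It starts from a module with a global
base and a perfect crystal. The constants $[b_n,b_{-n}]$ were determined in
\cite{KMPY} for five classical series at level one and for $\widehat{sl}_2$ at any
level, each time from a separately computed two-point function. The higher level
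spaces of \cite{Ugl} are of a different kind and still rest on the Hecke algebra.

We give a construction which uses no crystals and determines the constants
uniformly. Let $\g$ be any simple Lie algebra and $U=U_q(\hat\g)$ its untwisted
affine quantum group, with long roots of square length 2. For a node $i$ of $\g$
and an integer $\ell\ge1$, let $W(i,\ell)_a$ be the Kirillov--Reshetikhin module of
highest weight $\ell\varpi_i^\vee=2\ell\varpi_i/(\alpha_i,\alpha_i)$ and spectral
parameter $a$. We call $\ell$ its level. Throughout the paper
\begin{equation}\label{V}
V=W(i_1,\ell_1)_{a_1}\otimes\cdots\otimes W(i_g,\ell_g)_{a_g}
\end{equation}
is assumed to be irreducible, and $u$ is its highest vector. For simply laced $\g$
this allows every irreducible tensor product of Kirillov--Reshetikhin modules.
Put $\Va=V[z,z^{-1}]$. As in \cite{KMPY}, the fermionic exchange algebra
$\Lambda=\bigoplus_N\Lambda^N$ is the tensor algebra of $\Va$ modulo the relations
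\begin{equation}\label{rel}
U\cdot(z^mu\otimes z^nu+z^nu\otimes z^mu),\qquad m,n\in\Z .
\end{equation}
Their R-matrix form appears in (\ref{exch}) below.

Let $\tilde\beta(n)$ be the inverse of the matrix
$\beta_{ij}(n)=q^{-n(\alpha_i,\alpha_j)}-q^{n(\alpha_i,\alpha_j)}$, where $i,j$ are
nodes of $\g$, and for $n\ge1$ set
\begin{equation}\label{kappa}
\kappa_n=1-\sum_{s,t=1}^g\Big(\frac{a_s}{a_t}\Big)^n
\big(q^{n|\ell_s-\ell_t|}-q^{n(\ell_s+\ell_t)}\big)\,\tilde\beta_{i_si_t}(n).
\end{equation}
Write $\ell^{(1)}<\cdots<\ell^{(h)}$ for the distinct values of the $\ell_s$, and
$m_c=\ell^{(c)}-\ell^{(c-1)}$ with $\ell^{(0)}=0$. Our main result is that $\Lambda$
has top forms $\omega^j$, that the vectors near to $\cdots\omega^2\omega^1$ make up
a $U$-module
\begin{equation}\label{main}
\CF_0\cong L(m_h\Lambda_0)\otimes\cdots\otimes L(m_1\Lambda_0)\otimes\CB,
\qquad\mbox{and that}\qquad [b_n,b_{-n}]=\frac n{\kappa_n}.
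\end{equation}
Here $L(\lambda)$ is the irreducible module of highest weight $\lambda$ and $\CB$
is a bosonic Fock space. The second statement presupposes that no $\kappa_n$
vanishes, which is automatic for a single factor. When $h>1$ there are several
highest weight factors, which cannot happen for a perfect crystal.

In Section~2 we express the highest component of the vertex operator for $V$, at
any level, through Heisenberg exponentials and a braid group translation. For one
factor at $q=1$ this is the simple current construction of \cite{Li}. Quantum
formulae of this kind are known at level one for the classical types
\cite{JiM}\cite{JM}\cite{DI} and for spin one \cite{Idz}. Tensor products of
highest weight modules were associated with mixed levels in
\cite{HKMW}\cite{HKKOT}. In Section~3 we identify the resulting representation of
$\Lambda$ with the semi-infinite wedge space. This uses the limit of Demazure
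modules from \cite{FL1}, and a freeness property analogous to that of global
Demazure modules \cite{DFF}. Section~4 gives the Heisenberg relations, the
comparison with \cite{KMPY} and the correlation functions. Section~5 records what
remains open.

Our notation is as follows. The ground field $\Bbbk$ is an algebraic closure of
$\C(q)$, and $U'$ is $U$ without the degree operator. The coproduct is
$\Delta e_j=e_j\otimes1+K_j\otimes e_j$,
$\Delta f_j=f_j\otimes K_j^{-1}+1\otimes f_j$, with antipode $S$. The Drinfeld
currents \cite{Bec} are $x_j^\pm(\zeta)=\sum_nx^\pm_{j,n}\zeta^{-n}$ and
\[ \psi_j(\zeta)=K_j\exp\Big(\sum_{n>0}H_{j,n}\zeta^{-n}\Big),\qquad
\varphi_j(\zeta)=K_j^{-1}\exp\Big(-\sum_{n>0}H_{j,-n}\zeta^{n}\Big).\]
The central element $\gamma$ acts as $q^\ell$ at level $\ell$, and
\begin{equation}\label{dr}
[H_{i,n},H_{j,m}]=\delta_{n,-m}\frac{\beta_{ij}(n)}n(\gamma^{-n}-\gamma^n),\qquad
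[H_{i,n},x_j^\pm(\zeta)]=\mp\frac{\beta_{ij}(n)}n\gamma^{\mp|n|/2}\zeta^n
x_j^\pm(\zeta).
\end{equation}
The highest vector of $W(i,\ell)_a$ is killed by all $x^+_{j,n}$, and
$\psi_j,\varphi_j$ act on it as the two expansions of
\begin{equation}\label{ev}
\Big(\frac{q^\ell-a/\zeta}{1-q^\ell a/\zeta}\Big)^{\delta_{ij}}.
\end{equation}
A {\em positive energy module} $M$ is an integrable $U$-module of fixed level whose
homogeneous components are finite-dimensional and vanish in large degree. The
direct product of these components is $\hat M$. A {\em vertex operator} is a
$U$-map $\Phi:M\otimes\Va\to M'$, and its components are
$\Phi_v(w)y=\sum_n\Phi(y\otimes z^nv)w^{-n}$. We shift the grading of $M'$ by a
constant whenever convenient.

\section{Vertex operators at arbitrary level}

We need two known properties of $\Delta$; see \cite{Bec} and
\cite[Theorem~3.1]{JM}. First, the subalgebra $\mathcal N$ generated by
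$\gamma^{\pm1/2}$ and all $x^+_{j,n}$ is a left coideal,
\begin{equation}\label{coid}
\Delta\mathcal N\subset U'\otimes\mathcal N.
\end{equation}
Second, suppose that $v$ lies in a level zero module and is killed by all
$x^+_{j,n}$. Then
\begin{equation}\label{cop}
\begin{split}
H_{j,n}(y\otimes v)&=H_{j,n}y\otimes v+\gamma^{|n|/2}y\otimes H_{j,n}v,\\
x_j^-(\zeta)(y\otimes v)&=x^-_{j,>0}(\zeta)y\otimes\psi_j(\zeta)v
+x^-_{j,\le0}(\zeta)y\otimes\varphi_j(\zeta)v+y\otimes x_j^-(\zeta)v,
\end{split}
\end{equation}
where the subscripts restrict the modes. We have multiplied the generators of
degree $n$ in \cite[Theorem~3.1]{JM} by $\gamma^{-n}$, which leaves the relations
unchanged.

For positive energy modules $M,M'$ of the same level, $\Hom(M,\hat M')$ is a level
zero $U'$-module under $x\la Y=\sum x_{(2)}YS^{-1}(x_{(1)})$. Evaluation
$y\otimes Y\mapsto Yy$ is then a module map. Taking homogeneous parts, a vertex
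operator is the same thing as a $U'$-map $V\to\Hom(M,\hat M')$,
$v\mapsto\Phi_v(1)$. We can therefore recognise it from one component.

\begin{lemma}\label{recog}
Suppose that $0\ne Y\in\Hom(M,\hat M')$ obeys, for all nodes $j$ of $\g$,
\begin{equation}\label{prim}
\begin{gathered}
K_jY=q^{\ell\delta_{ij}}YK_j,\qquad
[H_{j,n},Y]=\delta_{ij}\,\gamma^{|n|/2}\,\frac{q^{n\ell}-q^{-n\ell}}n\,a^nY,\\
[x_j^+(\zeta),Y]=0,\qquad
(1-q^\ell a/\zeta)^{\delta_{ij}}x_j^-(\zeta)Y
=(q^\ell-a/\zeta)^{\delta_{ij}}\,Yx_j^-(\zeta).
\end{gathered}
\end{equation}
Then $U'\la Y\cong W(i,\ell)_a$, with highest vector $Y$. The level of $M$ need
not equal $\ell$.
\end{lemma}

\begin{proof}
For $x\in\mathcal N$, (\ref{coid}) lets us move $x_{(2)}$ through $Y$, so that
$x\la Y=Y\sum x_{(2)}S^{-1}(x_{(1)})$ is $Y$ times the counit of $x$. Hence all
$x^+_{j,n}$ kill $Y$, and (\ref{cop}) applies with $v=Y$. Its first line shows
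that $Y$ is an eigenvector of $\psi_j,\varphi_j$ with eigenvalue (\ref{ev}).
Multiply the second line by the denominator of (\ref{ev}) and compare with
(\ref{prim}). What remains is
\[ (1-q^\ell a/\zeta)^{\delta_{ij}}\;x_j^-(\zeta)\la Y=0.\]
So in $W=U'\la Y$ the weight $\ell\varpi_i^\vee-\alpha_j$ has multiplicity at most
$\delta_{ij}$.

Over $U_q(\g)$ the space $\Hom(M,\hat M')$ is a direct product of
finite-dimensional modules, and $Y$ is a highest weight vector. Hence each $f_j$,
$j\ne0$, acts nilpotently on $Y$. Thus $W$ is a quotient of a local Weyl module and
is finite-dimensional \cite{CP}\cite{BN}. Its irreducible quotient is
$W(i,\ell)_a$.

It remains to see that $W$ is irreducible, for which we use $q$-characters in the
notation of \cite{FM}. Let $m$ be the highest monomial. The only monomial one step
below it is that of $W(i,\ell)_a$, namely $mA^{-1}_{i,aq^\ell}$. In any
finite-dimensional module, $x^-_{j,n}$ maps the generalised eigenspace of a
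monomial $m'$ into the sum of those of the monomials $m'A^{-1}_{j,c}$ \cite{MY}.
So every other monomial of $W$ is $mA^{-1}_{i,aq^\ell}$ times a product of
$A^{-1}$'s. Now $mA^{-1}_{i,aq^\ell}$ is right negative: its variables with the
largest power of $q$ have negative exponent. This property survives multiplication
by any $A^{-1}$ \cite{FM}. Therefore $m$ is the only dominant monomial, and $W$ has
only one composition factor.
\end{proof}

We now solve (\ref{prim}). The assignment
$x_j^\pm(\zeta)\mapsto(-\zeta)^{\pm\delta_{ij}}x_j^\pm(\zeta)$,
$K_j\mapsto\gamma^{\delta_{ij}}K_j$, $H_{j,n}\mapsto H_{j,n}$ is, up to rescaling
of generators, a translation in the extended affine braid group \cite{Bec}.
Lusztig's automorphisms are implemented on integrable modules. So for dominant
$\lambda$ this one is implemented by a linear isomorphism
$T_i:L(\lambda)\to L(\sigma_i\lambda)$, where $\sigma_i$ is the diagram
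automorphism given by the class of $\varpi_i^\vee$ modulo the coroot lattice. On
weights $T_i$ acts as the affine translation by $\varpi_i^\vee$. Put
$T_i(w)=T_iw^{(\varpi_i^\vee,\,\wt-\lambda)}$. Then
\begin{equation}\label{T}
x_j^\pm(\zeta)T_i(w)=(-\zeta/w)^{\pm\delta_{ij}}T_i(w)x_j^\pm(\zeta),\quad
K_jT_i(w)=\gamma^{\delta_{ij}}T_i(w)K_j,\quad [H_{j,n},T_i(w)]=0,
\end{equation}
and the coefficient of $w^{-n}$ in $T_i(w)$ has degree $n$.

To handle several levels at once we use Drinfeld's coproduct \cite{DI}. For
positive energy modules $M_1,M_2$ with central values $\gamma_1,\gamma_2$, let
$M_1\boxtimes M_2$ be their tensor product with $K_j$ acting diagonally and
\begin{equation}\label{box}
\begin{split}
x_j^+(\zeta)&\mapsto x_j^+(\zeta)\otimes1
+\varphi_j(\gamma_1^{1/2}\zeta)\otimes x_j^+(\gamma_1\zeta),\\
x_j^-(\zeta)&\mapsto1\otimes x_j^-(\zeta)
+x_j^-(\gamma_2\zeta)\otimes\psi_j(\gamma_2^{1/2}\zeta),\\
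H_{j,n}&\mapsto\gamma_2^{-|n|/2}H_{j,n}\otimes1+\gamma_1^{|n|/2}\,1\otimes H_{j,n}.
\end{split}
\end{equation}
This operation is associative. The module $M_1\boxtimes M_2$ has the character of
$M_1\otimes M_2$, so it is integrable, and the two are isomorphic by complete
reducibility.

Let $M$ be a $\boxtimes$-product of irreducible modules, of total level $\ell$. On
it we define $T_i(w)$ as the tensor product of the $T_i(w)$ of the factors. This
still obeys (\ref{T}), because in (\ref{box}) the shifts of argument by
$\gamma_1,\gamma_2$ are compensated by the $K_j^{\mp1}$ in $\varphi_j,\psi_j$. With
$H^*_{i,n}=q^{\ell|n|/2}\sum_j\tilde\beta_{ij}(|n|)H_{j,n}$, we set
\begin{equation}\label{Y}
\begin{gathered}
Y_i(w)=E_-(w)T_i(w)E_+(w),\\
E_-(w)=\exp\Big(-\sum_{n>0}H^*_{i,-n}w^n\Big),\qquad
E_+(w)=\exp\Big(\sum_{n>0}H^*_{i,n}w^{-n}\Big).
\end{gathered}
\end{equation}

\begin{propos}\label{single}
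Let $M_0$ be any positive energy module, possibly the trivial one. The operator
$1\otimes Y_i(w)$ on $M_0\boxtimes M$ obeys (\ref{prim}) with $a=w$. Hence it is
the highest component of a vertex operator for $W(i,\ell)_1$.
\end{propos}

\begin{proof}
Take $M_0$ trivial first, so that $\gamma=q^\ell$. The first line of (\ref{prim})
is immediate from (\ref{dr}) and (\ref{T}). For $j\ne i$ the currents
$x_j^\pm(\zeta)$ commute with all three factors of (\ref{Y}). For $j=i$,
(\ref{dr}) gives
\begin{align*}
x_i^+(\zeta)E_-&=(1-w/\zeta)E_-x_i^+(\zeta),&
E_+x_i^+(\zeta)&=(1-\zeta/w)x_i^+(\zeta)E_+,\\
E_-x_i^-(\zeta)&=(1-\gamma w/\zeta)x_i^-(\zeta)E_-,&
x_i^-(\zeta)E_+&=(1-\gamma\zeta/w)E_+x_i^-(\zeta).
\end{align*}
The second line of (\ref{prim}) now follows from (\ref{T}), since
$(1-w/\zeta)(-\zeta/w)=1-\zeta/w$ and
$(-w/\zeta)(1-\gamma\zeta/w)=\gamma-w/\zeta$.

For general $M_0$ use (\ref{box}). The operator $1\otimes Y_i(w)$ commutes with
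both terms of $x_j^+(\zeta)$. Its commutator with $H_{j,n}$ gains the required
factor $\gamma_1^{|n|/2}$. Finally, by the first line of (\ref{prim}) on $M$,
moving $\psi_j(\gamma_2^{1/2}\zeta)$ to the right of $Y_i(w)$ produces the factor
(\ref{ev}). So both terms of $x_j^-(\zeta)$ obey the last relation. Now apply
Lemma~\ref{recog}.
\end{proof}

We return to the module (\ref{V}). Choose dominant weights $\lambda_c$ of level
$m_c$ and put
\[ \LL=L(\lambda_h)\boxtimes\cdots\boxtimes L(\lambda_1).\]
If $\ell_s=\ell^{(c)}$, the last $c$ factors have total level $\ell_s$. Let
$Y^s=E^s_-T^sE^s_+$ be the operator $Y_{i_s}$ acting on those factors. From now on
we write
\[ E_\pm(w)=\prod_sE^s_\pm(a_sw),\qquad Tw^\partial=T^g(a_gw)\cdots T^1(a_1w).\]
Here $T:\LL\to\LL'$ is an isomorphism onto a module of the same form. It commutes
with the $H_{j,n}$ of every factor and translates the weights of the $c$th factor
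by
\[\xi_c=\sum_{s:\ \ell_s\ge\ell^{(c)}}\varpi^\vee_{i_s}.\]
The operator $\partial$ has integer eigenvalues and equals $\sum_c(\xi_c,\wt_c)$ up
to a constant, where $\wt_c$ is the weight in the $c$th factor.

\begin{theorem}\label{vo}
There is a vertex operator $\Phi:\LL\otimes\Va\to\LL'$ with
\[\Phi_u(w)=E_-(w)\,Tw^\partial\,E_+(w).\]
Moreover $E_+(w')E_-(w)=\phi(w/w')E_-(w)E_+(w')$, where
\begin{equation}\label{phi}
\phi(x)=\exp\Big(-\sum_{n>0}(1-\kappa_n)\frac{x^n}n\Big).
\end{equation}
\end{theorem}

\begin{proof}
Consider $E^s_+(w')$ and $E^t_-(w)$. The exponent of the one with larger level
consists of generators whose commutators with the other are given by
Proposition~\ref{single}. In either case
\[ E_+^s(w')E_-^t(w)=\exp\Big(-\sum_{n>0}
\big(q^{n|\ell_s-\ell_t|}-q^{n(\ell_s+\ell_t)}\big)\tilde\beta_{i_si_t}(n)
\frac{(w/w')^n}n\Big)E_-^t(w)E_+^s(w').\]
The product over $s,t$ gives (\ref{phi}).

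It follows also that, for independent variables $w_s$, the product
$Y^g(w_g)\cdots Y^1(w_1)$ is an invertible scalar power series in the
$w_s/w_{s+1}$ times
\[ Z(w_1,\dots,w_g)=\prod_sE_-^s(w_s)\;T^g(w_g)\cdots T^1(w_1)\,\prod_sE_+^s(w_s).\]
That product is the highest component of a composite of $g$ vertex operators, and
the composite has $\dim V$ components. So the operators $x\la Z$, $x\in U'$, span
a space of dimension at most $\dim V$ over the field of fractions of such series.
Their matrix elements are Laurent polynomials. The bound is a vanishing of minors,
so it persists at $w_s=a_s$.

Like each $Y^s$, the operator $Z$ commutes with the $x_j^+(\zeta)$, and its
commutators with the $H_{j,n}$ are given by the sum of those of the $Y^s$. As in
Lemma~\ref{recog}, $Z(a_1,\dots,a_g)\ne0$ is therefore a highest vector with the
same eigenvalues as $u$. It generates a module of dimension at most $\dim V$ whose
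irreducible quotient is $V$. This module is $V$.
\end{proof}

\section{Fermionic Fock space}

We first make $\Phi_u$ into a fermion by adding one boson. Let $\LL_0$ be the
module $\LL$ with $\lambda_c=m_c\Lambda_0$. Iterating Theorem~\ref{vo} in both
directions gives modules $\LL_N$, $N\in\Z$, with vertex operators from $\LL_N$ to
$\LL_{N+1}$. Fix $P>0$ such that every $P\xi_c$ lies in the coroot lattice. The
sequence has period $P$ up to shifts of grading, and we choose the maps $T$
periodically. Put $\CB=\Bbbk[p_1,p_2,\dots]$ with $p_n$ of weight $-n\delta$, and
\begin{equation}\label{Psi}
\begin{gathered}
\CG_N=\LL_N\otimes\CB,\qquad \Psi_v(w)=\Phi_v(w)\otimes\Xi(w),\\
\Xi(w)=\exp\Big(\sum_{n>0}\frac{p_nw^n}n\Big)
\exp\Big(-\sum_{n>0}\kappa_nw^{-n}\frac{\partial}{\partial p_n}\Big).
\end{gathered}
\end{equation}
This is again a vertex operator, which we write as $y\otimes v\mapsto y\wedge v$.

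For $N\in P\Z$ let $\ket N$ be the product of the highest weight vectors in
$\LL_N$, also viewed in $\CG_N$, and let $\bra N$ be the dual covector. Multiplying
each $\Phi$ by an integer power of $w$, we arrange that $\partial\ket0=0$ and
$\partial T=T(\partial+1)$. The operators $\Psi_v(w)$ on $\CG_{N+P}$ are then
$w^\epsilon$ times those on $\CG_N$, where
$\epsilon=P(1-\sum_cm_c(\xi_c,\xi_c))$.

Let $\CE_-$ and $\CE_+$ be the full creation and annihilation exponentials in
$\Psi_u$. Reordering them produces $\phi(x)\exp(-\sum\kappa_nx^n/n)=1-x$. Hence
\begin{equation}\label{vdm}
\Psi_u(w_N)\cdots\Psi_u(w_1)=\prod_{j<k}(w_k-w_j)\;\prod_k\CE_-(w_k)\;
T^N(w_1\cdots w_N)^\partial\,\prod_k\CE_+(w_k).
\end{equation}
This is antisymmetric. The elements of $\Va^{\otimes2}$ which act as zero form a
$U$-submodule, so all the relations (\ref{rel}) hold. Thus $\bigoplus_N\CG_N$ is a
right $\Lambda$-module. We have to show that it is the semi-infinite wedge space.

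Let $U^\ge$ be the Hopf subalgebra of $U$ generated by the Cartan part, $U_q(\g)$
and $e_0$. Define $U^\le$ in the same way with $f_0$. Put
\[ V^+=U^\ge\cdot z\Bbbk[z]u,\qquad
\Lambda^N_+=\Lambda^N/(V^+\wedge\Lambda^{N-1}).\]
On $V$ each sequence $(x^-_{j,n})_{n\in\Z}$ obeys a linear recurrence, so the modes
with $n\ge0$ already generate $V$ from $u$. Therefore $V^+$ contains $z^nV$ for
large $n$. The vector $\ket0$ spans a $U^\ge$-module, so for a monomial
$x\in U^\ge$ in the Chevalley generators, $x(\ket0\wedge y)$ is a fixed power of
$q$ times $\ket0\wedge xy$. By (\ref{vdm}), $\ket0\wedge z^nu=0$ for $n>0$. It
follows that $\ket0\wedge V^+=0$, and $y\mapsto\ket0\wedge y$ is defined on
$\Lambda^N_+$.

The size of its image is controlled by
\[ v_N=T^N\ket0,\qquad D_N=U^\ge v_N\subset\LL_N .\]
In the next lemma we identify $\LL_{N+P}$ with $\LL_N$.

\begin{lemma}\label{dem}
For $N\ge1$ we have $\dim D_N\ge(\dim V)^N$, and $D_N$ contains the product of the
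highest weight vectors. Any given weight space of $\LL_N$ lies in $D_{N+jP}$ for
large $j$. Any given weight space of its dual lies in $\bra{jP}T^{jP-N}U^\le$ for
large $j$.
\end{lemma}

\begin{proof}
The vector $v_N$ is a tensor product of extremal vectors, whose weights are the
translates of $m_c\Lambda_0$ by $N\xi_c$. In suitable bases the operators
$x^\pm_{j,n}$ on $\LL_N$ are regular at $q=1$, where (\ref{box}) becomes the
ordinary tensor product of $\hat\g$-modules. Specialisation cannot increase the
dimension of a span. So it is enough to prove the assertions for
$U(\g[t])v_N$ at $q=1$.

This is a generalised Demazure module \cite{LLM}\cite{Nao}, and has the following
description. Let $\eta_c=\xi_c-\xi_{c+1}$, with $\xi_{h+1}=0$; these coweights are
dominant and nonzero. Start from the trivial module. For $c=1,\dots,h$ in turn,
tensor on the left with the highest vector of $L(m_c\Lambda_0)$, and apply the
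Demazure operation of the translation by $Nw_0\eta_c$, where $w_0$ is the longest
element for $\g$. That operation twists by a diagram automorphism and then applies
the algebras $\C[f_j]$ along a reduced word. The character is given by the
corresponding Demazure operators.

Modulo $\delta$ these operators commute with multiplication by characters of $\g$.
Hence, as in \cite{FL1}\cite{Nao}, the dimension is
$\prod_s(\dim D(\ell_s,\varpi^\vee_{i_s}))^N$, where $D(\ell,\varpi_i^\vee)$ is the
$\g$-stable Demazure module of level $\ell$ and highest weight $\ell\varpi_i^\vee$.
The latter is the Kirillov--Reshetikhin module of the current algebra \cite{FL2},
whose dimension is at least that of $W(i,\ell)_a$ \cite{Cha}. This proves the
inequality.

Each Demazure operation only enlarges its twisted input, so the product of highest
weight vectors is present. For the third assertion use induction on $h$. A module
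$L(\lambda)\otimes M$ is generated under the $f_j$ by the highest vector tensored
with $M$, and a given weight space needs only finitely many words in the $f_j$.
The translation by $Pw_0\eta_h$ has infinite order, so its reduced words contain
every letter, and the lengths of its powers add. Each of our words is therefore a
subword of a reduced word for a large power. The last assertion is the third one
for the coweights $-w_0\xi_c$, read through the contravariant form.
\end{proof}

\begin{theorem}\label{finite}
The map $\Lambda^N_+\to\CG_N$, $y\mapsto\ket0\wedge y$, is injective. Moreover
$\dim D_N=(\dim V)^N$, and the image has character
$\operatorname{ch}D_N/\prod_{k=1}^N(1-e^{-k\delta})$.
\end{theorem}

\begin{proof}
Write $\Va^{\otimes N}=V^{\otimes N}[z_1^{\pm1},\dots,z_N^{\pm1}]$ and
$r=(\dim V)^N$. Let $X$ be the span of the homogeneous linear forms on
$\Lambda^N_+$. It is a module over the ring $\Sym$ of symmetric polynomials in $N$
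variables. For $\chi\in X$ put
\[\hat\chi(y)=\sum_{\mathbf n\in\Z^N}\chi(z^{\mathbf n}y)\,w^{-\mathbf n},\qquad
\mbox{so that}\qquad \hat\chi(f(z)y)=f(w)\hat\chi(y).\]
We use the standard fact that $\Va^{\otimes N}$ becomes irreducible over the field
$\Bbbk(z_1,\dots,z_N)$; see \cite{Kas1}. Over this field it therefore has a basis
of homogeneous vectors $y_\nu\in U'u^{\otimes N}$. For any $y\in U'u^{\otimes N}$
the series $\hat\chi(y)$ is antisymmetric, by (\ref{rel}).

We show first that $X$ is torsion free of rank at most $r$. Take two tensor
factors, and a symmetric homogeneous polynomial $F\ne0$ such that every
$y\in\Va^{\otimes2}$ has $Fy=\sum f_\nu(z_1,z_2)y_\nu$ with Laurent polynomials
$f_\nu$. Put $y'=\sum f_\nu(z_2,z_1)y_\nu$. Then $Fy+y'$ is one of the relations of
$\Lambda$; in fact $y'=F\check Ry$ for the normalised R-matrix $\check R$. Applied
in positions $k,k+1$, this gives
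\begin{equation}\label{exch}
F(w_k,w_{k+1})\,\hat\chi(y)=-s_k\,\hat\chi(y'),
\end{equation}
where $s_k$ exchanges $w_k$ and $w_{k+1}$.

Since $V^+\supset z^nV$ for large $n$, the powers of $w_1$ in $\hat\chi(y)$ are
bounded below. Let $F_k=\prod_{j<k}F(w_j,w_k)$. By (\ref{exch}) and induction on
$k$, the powers of $w_k$ in $F_k\hat\chi(y)$ are bounded below. Hence
\[ Q_\chi(y)=F_2\cdots F_N\,\hat\chi(y)\]
is bounded below in every variable. For homogeneous $\chi,y$ it is homogeneous,
so it is a Laurent polynomial.

Multiplication by $F(w_j,w_k)$ is injective on series bounded below in $w_j$,
because its lowest coefficient in $w_j$ is a monomial. If $Q_\chi=0$ we can
therefore cancel the factors of $F_N$, then those of $F_{N-1}$, and so on, to get
$\chi=0$. Also $Q_\chi$ is determined by its $r$ values $Q_\chi(y_\nu)$, which are
antisymmetric. The antisymmetric Laurent polynomials form a torsion free
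$\Sym$-module of rank one. This proves the claim.

Next let $X^0\subset X$ consist of the forms $y\mapsto\eta(\ket0\wedge y)$, with
$\eta$ in the graded dual of $\CG_N$. For $n>0$ the operator
$n\,\partial/\partial p_n$ kills $\ket0$, and its commutator with $\Psi_v(w)$ is
$w^n\Psi_v(w)$. So it acts on $\ket0\wedge y$ as the $n$th power sum acts on $y$,
and $X^0$ is a graded $\Sym$-submodule.

Choose monomials $x_1,\dots,x_{r'}\in U^\ge$ such that the $x_\nu v_N$ are a basis
of $D_N$. By Lemma~\ref{dem}, $r'\ge r$. The series $\hat\chi(x_\nu u^{\otimes N})$
has no negative powers of $w_1$, since $V^+\otimes\Va^{\otimes N-1}$ is stable
under $U^\ge$. Being antisymmetric, it is a polynomial. We obtain a map of graded
$\Sym$-modules
\[\rho:X\to\Sym^{r'},\qquad
\rho_\nu(\chi)=\hat\chi(x_\nu u^{\otimes N})\Big/\prod_{j<k}(w_k-w_j).\]
If $\chi$ comes from $\eta$, then (\ref{vdm}) shows that $\rho_\nu(\chi)$ is a
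power of $q$ times $\eta(x_\nu\prod_k\CE_-(w_k)v_N)$. At $w=0$ the latter becomes
$\eta(x_\nu v_N)$, and these values can be prescribed freely. By the graded
Nakayama lemma, $\rho(X^0)=\Sym^{r'}$.

Comparing ranks, $r'=r$ and $\ker\rho$ has rank zero. As $X$ is torsion free,
$\rho$ is injective. Hence $X=X^0$, which is the required injectivity. The
isomorphism $\rho$ gives the character.
\end{proof}

By Lemma~\ref{dem} and Theorem~\ref{finite}, the space $\Lambda^P_+$ has a highest
weight, of multiplicity one, and a vector $\omega$ of this weight obeys
$\ket0\wedge\omega=\ket P$. This is our top form. Lift it to a homogeneous element
of $\Lambda^P$, and let $\omega^j$ be the result of multiplying each of its factors
by $z^{j\epsilon}$. We define the fermionic Fock space of charge $N$ as
\begin{equation}\label{fock}
\CF_N=\varinjlim_j\ \Lambda^{N+jP}\big/\big(z^{j\epsilon}V^+\wedge
\Lambda^{N+jP-1}\big),
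\end{equation}
along the maps $y\mapsto\omega^{j+1}\wedge y$. Its elements are the products
$\cdots\wedge\omega^{j+2}\wedge\omega^{j+1}\wedge y$. The definition involves only
the exchange algebra, and no $q$-adic topology. For the vector representation of
$\widehat{sl}_d$ we can take $P=d$. Then $\epsilon=1$, and the $\omega^j$ are the
top forms of \cite{Maj}, multiplied in the opposite order.

\begin{theorem}\label{limit}
The maps in (\ref{fock}) are well defined and injective, and there are
isomorphisms
\[\CF_N\cong\CG_N=\LL_N\otimes\CB\]
which respect right multiplication by $\Lambda$. In particular $\CF_N$ is an
integrable $U$-module of level $\max_s\ell_s$, and multiplication
$\CF_N\otimes\Va\to\CF_{N+1}$ is the vertex operator (\ref{Psi}).
\end{theorem}

\begin{proof}
By periodicity and Theorem~\ref{finite}, $y\mapsto\ket{-jP}\wedge y$ embeds the
$j$th space of (\ref{fock}) in $\CG_N$. Also
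$\ket{-(j+1)P}\wedge\omega^{j+1}=\ket{-jP}$. So the maps in (\ref{fock}) are well
defined and correspond to inclusions of subspaces of $\CG_N$. We have to show that
these subspaces exhaust $\CG_N$. Equivalently, a given weight space must lie in
$\ket0\wedge\Lambda^{N'}$ when $N'=N+jP$ is large.

This subspace is stable under $U^\ge$. By (\ref{vdm}), after cancelling the
Vandermonde factor, it contains the coefficients of
\[\prod_k\CE_-(w_k)\,v_{N'}=\exp\Big(\sum_{n>0}\frac{p_n+J_n}n\sum_kw_k^n\Big)
v_{N'},\]
where the $J_n$ are commuting operators on $\LL_{N'}$ alone. The first $N'$ power
sums are algebraically independent. So the subspace contains
$\prod_k(p_{\mu_k}+J_{\mu_k})v_{N'}$ for every partition $\mu$ of size at most
$N'$. Applying $U^\ge$, it contains for each weight vector $y\in D_{N'}$ a weight
vector of the form
\[ y\otimes p_{\mu_1}p_{\mu_2}\cdots+\mbox{terms of lower degree in }\CB.\]
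A given weight space of $\CG_N$ involves finitely many $\mu$ and finitely many
weight spaces of $\LL_N$. The latter lie in $D_{N'}$ for large $j$, by
Lemma~\ref{dem}. Induction on the degree in $\CB$ completes the proof.
\end{proof}

\section{The Heisenberg algebra action and correlation functions}

By a {\em shift operator} of degree $n\ne0$ we mean a family of maps
$b_n:\CF_N\to\CF_N$ of weight $n\delta$ which obeys the Leibniz rule
\begin{equation}\label{leib}
b_n(y\wedge v)=b_n(y)\wedge v+y\wedge z^nv,\qquad v\in\Va.
\end{equation}
With $d_i=(\alpha_i,\alpha_i)/2$, the matrix $q^{n(d_i+d_j)}\beta_{ij}(n)$ becomes
the identity at $q=0$, so $\tilde\beta(n)$ vanishes there. Hence $\kappa_n\ne0$
whenever the ratios $a_s/a_t$ are complex numbers, and in particular when $g=1$.

\begin{theorem}\label{heis}
Suppose that $\kappa_n\neq0$ for all $n\ge1$. Then there is exactly one shift
operator of each degree. These operators commute with $U'$, generate $\CB$ from
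$1$, and obey
\[ [b_n,b_{-m}]=\delta_{n,m}\,\frac n{\kappa_{|n|}},\]
with $\kappa_n$ given by (\ref{kappa}).
\end{theorem}

\begin{proof}
The rule (\ref{leib}) says that $[b_n,\Psi_v(w)]=w^n\Psi_v(w)$. By (\ref{Psi}) it
holds for $b_n=n\,\partial/\partial p_n$ and $b_{-n}=p_n/\kappa_n$, where $n>0$.
These have the stated properties.

The difference $C$ of two shift operators of degree $n$ commutes with all
$\Psi_v(w)$. If $n>0$ it kills every $\ket{-jP}$ for reasons of weight, so $C=0$
by Theorem~\ref{limit}. If $n<0$ then $\bra{jP}C=0$. It is then enough to show that
the covectors $y\mapsto\bra{jP}(y\wedge y')$, with $y'\in\Lambda^{jP-N}$, span the
graded dual of $\CG_N$ as $j$ varies.

For fixed $j$ their span is stable under the right action of the Hopf algebra
$U^\le$, because $\bra{jP}$ spans a $U^\le$-module. By (\ref{vdm}) it contains the
coefficients of $\bra{jP}T^{jP-N}\prod_k\CE_+(w_k)$. The triangularity argument of
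Theorem~\ref{limit} now applies, with $-n\kappa_n\partial/\partial p_n$ acting on
covectors in place of $p_n$, and with the last assertion of Lemma~\ref{dem}. Here
we use $\kappa_n\neq0$.
\end{proof}

The same constants govern the spaces of \cite{KMPY}, for every choice of ground
state.

\begin{propos}\label{compare}
Suppose that all $\ell_s=\ell$, and that a spectral shift of $V$ satisfies the
assumptions of \cite{KMPY} with a perfect crystal of level $\ell$. Then the bosons
$B_n$ of \cite{KMPY} obey $[B_n,B_{-n}]=n/\kappa_n$.
\end{propos}

\begin{proof}
An overall shift does not alter (\ref{kappa}). We use three results of
\cite{KMPY}. Their Fock space is $L(\lambda)$ tensored with the Fock space of the
$B_n$. Normally ordered wedges form a basis of it. A global base vector wedged
onto the vacuum gives zero unless the result is normally ordered.

Reverse the order of factors in their wedge product, and multiply by
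$q^{-(\wt y,\wt v)}$. By \cite[\S2.2]{KMPY} this gives a vertex operator $\Psi'$
for our coproduct. Its component $\Psi'_u$ still anticommutes with itself, and
$q^{-n\ell}B_n$ obeys (\ref{leib}). So $\Psi'=\Phi'\otimes\Xi'$, where $\Xi'$ is as
in (\ref{Psi}) with $\kappa'_n=n/[B_n,B_{-n}]$, and $\Phi'$ is a vertex operator
between irreducible modules. For a perfect crystal such an operator is determined
by its source, up to a scalar and a power of $w$ \cite{DJO}. So $\Phi'$ is the
operator of Theorem~\ref{vo}.

Let $y$ be the vacuum, and $w^d$ the lowest power in $\Psi'_u(w)y$. For some
integer $k$, and up to a nonzero scalar,
\begin{gather*}
\Psi'_u(w_2)\Psi'_u(w_1)y=(w_1w_2)^d\,w_2^k\,G(w_1/w_2)\,
\CE_-(w_1)\CE_-(w_2)T^2y,\\
G(x)=\exp\Big(-\sum_{n>0}(1-\kappa_n+\kappa'_n)\frac{x^n}n\Big).
\end{gather*}
Antisymmetry gives $G(x)=-x^kG(1/x)$, so $G$ is a polynomial of degree $k\ge1$
with $G(1)=0$. The wedge of $z^{-d}u$ with the vacuum is nonzero, hence normally
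ordered. It remains normally ordered when we add $z^{-d-1}u$, because the energy
function takes the value 1 on this pair. So the coefficient of $w_1^dw_2^{d+1}$
above is nonzero, which forces $k=1$. Thus $G=1-x$ and $\kappa'_n=\kappa_n$.
\end{proof}

We list some values of $[b_n,b_{-n}]/n$, writing $t=q^{2n}$:
\[
\begin{array}{ll}
\widehat{sl}_d,\ \mbox{vector representation}&(1-t^d)/(1-t)\\[3pt]
\widehat{so}_d\ (d\ge5),\ \mbox{vector representation}\qquad
&(1+t^{d/2-1})/(1-t)\\[3pt]
\widehat{sl}_2,\ \mbox{spin }\ell/2&(1-t^2)/(1-t-t^2+t^{\ell+1})\\[3pt]
\hat E_8,\ \mbox{dimension }249&(1+t-t^3-t^4-t^5+t^7+t^8)/(1-t^2-t^3).
\end{array}
\]
The first three lines are the untwisted cases treated in \cite{KMS}\cite{KMPY}.
The $\widehat{so}_3$ example raised in \cite{Maj} is the third line at $\ell=2$,
namely $1/(1-t)$. For simply laced $\g$ and any single module $W(i,\ell)_a$,
\[\kappa_n=1-q^n\,\frac{1-q^{2n\ell}}{1-q^{2n}}\,
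\big((q^n+q^{-n}-A)^{-1}\big)_{ii},\]
where $A$ is the adjacency matrix of the Dynkin diagram.

No correlation function was used to reach these results. We can now read them off
from the exchange algebra. Let $N>0$ be a multiple of $P$, and number the
monomials $x_\nu$ in the proof of Theorem~\ref{finite} so that $x_1v_N$ is a
multiple of $\ket N$.

\begin{propos}\label{corr}
The vectors $x_\nu u^{\otimes N}$ are a basis of $\Va^{\otimes N}$ over
$\Bbbk(z_1,\dots,z_N)$. For $u_1,\dots,u_N\in V$, write
$u_1\otimes\cdots\otimes u_N=\sum_\nu c_\nu(z)\,x_\nu u^{\otimes N}$. Then
\[ \bra N\Phi_{u_N}(w_N)\cdots\Phi_{u_1}(w_1)\ket0
=C\,c_1(w_1,\dots,w_N)\prod_{j<k}w_k\,\phi(w_j/w_k),\]
expanded in the $w_j/w_{j+1}$. Here $\phi$ is the function (\ref{phi}), and
$C\ne0$ is a constant independent of the $u_k$.
\end{propos}

\begin{proof}
A linear relation $\sum f_\nu(z)x_\nu u^{\otimes N}=0$ would give
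$\sum f_\nu\rho_\nu(\chi)=0$ for all $\chi$. Since $\rho$ is onto, all $f_\nu$
vanish. There are $(\dim V)^N$ vectors, so they form a basis.

The left hand side extends to $\Va^{\otimes N}$ with $z_k$ acting as $w_k$. By
Theorem~\ref{vo}, its value on $x_\nu u^{\otimes N}$ is a power of $q$ times
\[\prod_{j<k}w_k\phi(w_j/w_k)\cdot\bra Nx_\nu\prod_kE_-(w_k)\,v_N .\]
The nonconstant terms of $E_-$ lower the weight, and the weight of $\ket N$ is the
highest one and has multiplicity one. So the last factor vanishes for $\nu\ne1$
and is a nonzero constant for $\nu=1$.
\end{proof}

As a check, take $\widehat{sl}_2$ with spin $1/2$ and $N=2$. The relevant basis
vectors are $e_0(u\otimes u)$ and $f_1(u\otimes u)$, so $c_1$ is proportional to
$1/(w_2-q^2w_1)$. Also $\phi(x)=(q^2x;q^4)_\infty/(q^4x;q^4)_\infty$. We recover
the known two-point function $(q^6x;q^4)_\infty/(q^4x;q^4)_\infty$ of \cite{JiM}.

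\section{Concluding remarks}

The exchange algebra has level zero, while its Fock space does not. The origin of
this anomaly was the last question of \cite{Maj}. In our construction its value is
fixed by (\ref{T}): the translation $T_i$ raises the weight by $\varpi_i^\vee$
times the level of the module on which it acts, and this has to be the weight of
the highest vector of $W(i,\ell)_a$. The constants $\kappa_n$ have a similar
meaning. They are what must be added to the contribution of the Drinfeld
Heisenberg algebra for $\Psi_u$ to become a free fermion.

Two classes of modules are not covered. We have not treated twisted affine
algebras. For non-simply laced $\g$ we have also omitted the Kirillov--Reshetikhin
modules whose highest weight is not an integer multiple of $\varpi_i^\vee$, such as
the vector representation of $\widehat{sp}_{2d}$. There (\ref{Y}) would need a
fractional level, so a further idea is required. Finally, Theorem~\ref{vo} and
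Proposition~\ref{compare} hold for all dominant weights of the given levels, but
we have proved the algebraic description (\ref{fock}) only for the sequence of
modules through $\lambda_c=m_c\Lambda_0$. It would be useful to find the analogue
of $V^+$ for the other ground states.

\end{document}
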